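\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{A short construction of solitary waves\\ for modified Green-Naghdi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{{\sf F}}
\newcommand{\dd}{{\rm d}}
\newcommand{\KdV}{{\rm KdV}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\Norm{\lVert}{\rVert}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
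\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duch\^ene, Nilsson and Wahl\'en~\cite{DNW} on solitary waves for Green-Naghdi systems with modified dispersion, including the compactness of minimizing sequences and the bounds on size and speed. We work directly on the real line and minimize the ratio of energy to mass over the intersection of two closed balls. One inequality, describing how the energy reacts to a damping of high frequencies, makes up for the lack of coercivity. No periodic problem, penalization, subadditivity or spatial cut-off is needed. The same inequality yields the Korteweg-de Vries limit, under weaker assumptions and with a better rate.
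\end{abstract}

\section{Introduction}

\subsection{Motivation}

This work is concerned with solitary waves for the models of Duch\^ene, Israwi and Talhouk~\cite{DIT}, which describe long waves at the interface between two fluid layers. Let $\gamma\geq0$ be the ratio of the densities and $\delta>0$ the ratio of the depths at rest. The unknowns are the displacement $\zeta$ of the interface and the shear momentum $w$. For the upper layer ($i=1$) and the lower layer ($i=2$) we write
\[
(\gamma_1,\gamma_2)=(\gamma,1),\qquad (d_1,d_2)=(1,\delta^{-1}),\qquad h_i=d_i+(-1)^i\zeta,\qquad L_i=\partial_x\F_i(D),
\]
where $\F_i(D)$ is a Fourier multiplier. The system is
\begin{equation}\label{GN}
\partial_t\zeta+\partial_xw=0,\qquad
\partial_t\big(\A[\zeta]w\big)+(\gamma+\delta)\partial_x\zeta+\partial_x\B[\zeta,w]=0,
\end{equation}
where, with $u_i=w/h_i$ and $\Q_iu=-\frac13h_i^{-1}L_i(h_i^3L_iu)$,
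\[
\A[\zeta]w\eqdef\sum_{i=1}^2\gamma_i(u_i+\Q_iu_i),\qquad
\B[\zeta,w]\eqdef\sum_{i=1}^2(-1)^i\gamma_i\Big(\tfrac12u_i^2+u_i\Q_iu_i-\tfrac12(h_iL_iu_i)^2\Big).
\]
For $\F_i\equiv1$ this is the Miyata-Choi-Camassa system, or the Green-Naghdi system if also $\gamma=0$. The dispersion relation of the Euler equations is obtained with symbols that decay like $|k|^{-1/2}$.

Duch\^ene, Nilsson and Wahl\'en~\cite{DNW} found solitary waves for~\eqref{GN} by minimizing an energy $\E$ at small fixed mass $\M$, inside an open ball of $H^\nu(\RR)$ with $\nu>1/2$. There are two obstacles. The energy controls in general only a weaker norm, so that a minimizing sequence might drift to the boundary of the ball. Moreover, such a sequence might split into pieces that move apart. Following Buffoni~\cite{Buffoni} and Ehrnstr\"om, Groves and Wahl\'en~\cite{EGW}, they solve a penalized periodic problem, remove the penalization by an inductive estimate, and let the period grow to obtain a special minimizing sequence. That sequence gives strict subadditivity of the infimum. Lions' concentration-compactness principle~\cite{Lions} then completes the proof. Kernel and commutator estimates for $L_i$ are needed whenever functions are cut off in space.

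We know of no other proof of their theorem. For scalar equations, Maehlen~\cite{Maehlen} dispenses with the periodic problem when the nonlinearity is pointwise, and Marstrander~\cite{Marstrander} when it is nonlocal but of lower order than the dispersion. Neither setting covers~\eqref{GN}, whose nonlinear terms have the same order as the linear ones. Perturbative constructions, such as that of Stefanov and Wright~\cite{SW} for the Whitham equation, do not address the minimization problem.

Our strategy is to minimize the quotient $\E/\M$ over the set $K$ of functions whose mass and $H^\nu$ norm are \emph{at most} the prescribed values. Two operations are available in $K$ that would violate an equality constraint. First, one may damp high frequencies. Comparing the energies before and after (Lemma~\ref{L.damping}) shows that minimizers lie well inside the $H^\nu$ ball, and reduces compactness to the case of band-limited sequences. Second, one may subtract from a sequence its weak limit. This shows that any nonzero weak limit of a minimizing sequence is a minimizer. Finally a minimizer has full mass, because increasing its amplitude would lower the quotient.

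Several of these ideas come from other problems. Subtracting the weak limit is the method of Lieb~\cite{Lieb} and Brezis and Lieb~\cite{BL}. Benci and Fortunato~\cite{BF} combine it with the ratio of energy to charge. Bellazzini and Siciliano~\cite{BS} differentiate along a scaling to show that this ratio is smallest at the largest allowed mass, and Bieganowski and Mederski~\cite{BM} replace the $L^2$ sphere by a ball. The test function in Lemma~\ref{L.test} and the final comparison with the Korteweg-de Vries functional are taken from~\cite{DNW}. What we add is the damping inequality, which makes such arguments work for a quasilinear, non-coercive functional.

\subsection{The minimization problem}

Define
\begin{equation}\label{def-E}
\E(\zeta)\eqdef\sum_{i=1}^2\gamma_i\int_\RR\frac{\zeta^2}{h_i}+\frac13h_i^3\Big(L_i\frac{\zeta}{h_i}\Big)^2\,\dd x,
\qquad
\M(\zeta)\eqdef(\gamma+\delta)\Norm{\zeta}_{L^2}^2 .
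\end{equation}
The pair $\big(\zeta(x-ct),c\,\zeta(x-ct)\big)$ solves~\eqref{GN} as soon as
\begin{equation}\label{sol-c}
c^2\big(\A[\zeta]\zeta-\B[\zeta,\zeta]\big)=(\gamma+\delta)\zeta ,
\end{equation}
an equation which we read in $H^{-\nu}(\RR)$. The operator $L_i$ is skew-symmetric, and the derivative of $u_i=\zeta/h_i$ with respect to $\zeta$ is $h_i^{-1}(1-(-1)^iu_i)$. It follows that $\frac12\dd\E(\zeta)=\A[\zeta]\zeta-\B[\zeta,\zeta]$. Hence~\eqref{sol-c} is the same as
\begin{equation}\label{sol-alpha}
\dd\E(\zeta)+2\alpha(\gamma+\delta)\zeta=0
\end{equation}
with $-\alpha=c^{-2}$. This is the Euler-Lagrange equation for minimizing $\E$ over
\[
V_{q,R}\eqdef\big\{\zeta\in H^\nu(\RR)\ :\ \Norm{\zeta}_{H^\nu}<R,\ \M(\zeta)=q\big\}.
\]
We denote the set of minimizers by $D_{q,R}$.

\subsection{Statement of the results}

We keep the hypotheses of~\cite{DNW}, and write $\jb{k}=(1+k^2)^{1/2}$.

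\begin{Definition}[Admissible symbols]\label{D.admissible}
Let $\theta\in[0,1)$. A symbol $\F$ is admissible, with exponent $\theta$, if
\begin{enumerate}
\item $\F$ is even and $0<\F\leq1$;
\item $\F$ is of class $\mathcal C^2$, with $\F(0)=1$ and $\F'(0)=0$;
\item some derivative of order at least two of $k\F(k)$ is square integrable;
\item $\jb{k}^\theta\F(k)$ lies between two positive constants.
\end{enumerate}
\end{Definition}

\begin{Assumption}\label{A.parameters}
The symbols $\F_1,\F_2$ are admissible with exponent $\theta$. The parameters satisfy $\gamma\geq0$, $\delta>0$, $\gamma\neq\delta^2$, $\nu>1/2$, $\nu\geq1-\theta$ and $R>0$.
\end{Assumption}

Our main purpose is to prove the following result, which contains~\cite[Theorem~1.6]{DNW}.

\begin{Theorem}\label{T.main}
Under Assumption~\ref{A.parameters} there are $q_0,m,M>0$ such that the following holds for every $q\in(0,q_0)$.
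\begin{itemize}
\item $D_{q,R}\neq\emptyset$. Every $\zeta\in D_{q,R}$ satisfies~\eqref{sol-c} and~\eqref{sol-alpha} with $c^2=(-\alpha)^{-1}>1$. Thus, for either sign of $c$, the pair $\big(\zeta(x-ct),c\,\zeta(x-ct)\big)$ is a supercritical solitary wave of~\eqref{GN}.
\item Every minimizing sequence for $\E$ in $V_{q,R}$ has a subsequence which, after translations, converges to an element of $D_{q,R}$. The convergence is weak in $H^\nu$ and strong in $H^s$ for $0\le s<\nu$. It is strong in $H^\nu$ if $\nu=1-\theta$.
\item Every $\zeta\in D_{q,R}$ satisfies $\Norm{\zeta}_{H^\nu}^2\leq Mq$ and $c^{-2}=-\alpha\leq1-mq^{2/3}$.
\end{itemize}
\end{Theorem}

The proof takes up Sections~\ref{S.technical} and~\ref{S.relaxed} and relies on none of the works cited. It does not use items 2 and 3 of Definition~\ref{D.admissible}; measurable symbols would do. The condition $\sup_n\Norm{\zeta_n}_{H^\nu}<R$, imposed on minimizing sequences in~\cite{DNW}, is not needed either.

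As a by-product we recover in Section~\ref{S.asymptotics} the long-wave description of the minimizers. Let
\[
\xi_\KdV(x)\eqdef\frac{\alpha_0(\gamma+\delta)}{\delta^2-\gamma}\sech^2\bigg(\frac x2\sqrt{\frac{3\alpha_0(\gamma+\delta)}{\gamma+\delta^{-1}}}\bigg),
\qquad
\alpha_0\eqdef\frac34\bigg(\frac{(\delta^2-\gamma)^4}{(\gamma+\delta)^5(\gamma+\delta^{-1})}\bigg)^{1/3}.
\]

\begin{Theorem}\label{T.asymptotic}
Under Assumption~\ref{A.parameters} there is $q_0>0$ such that, for $q\in(0,q_0)$, every $\zeta\in D_{q,R}$ lies in $H^s(\RR)$ for all $s\geq0$. Moreover, uniformly in $q$ and $\zeta$,
\[
\inf_{x_0\in\RR}\Norm{q^{-2/3}\zeta(q^{-1/3}\cdot)-\xi_\KdV(\cdot-x_0)}_{H^1}=\O(q^{1/3}),
\qquad
\alpha+1=\alpha_0q^{2/3}+\O(q).
\]
\end{Theorem}

\begin{Remark}
In~\cite[Theorem~1.7]{DNW} the errors are $\O(q^{1/6})$ and $\O(q^{5/6})$, and bounds on all derivatives of $\F_i$ are assumed. The value of $\alpha_0$ is dictated by the normalization $\M(\xi_\KdV)=1$. Since $\int_\RR\sech^4=4/3$, this gives the factor $(\gamma+\delta)^5$ where the arXiv version of~\cite{DNW} prints $(\gamma+\delta)^4$.
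\end{Remark}

\section{Technical results}\label{S.technical}

We write $X\lesssim Y$ for $X\leq CY$. Constants may depend on the data in Assumption~\ref{A.parameters}, but never on $q$. Functions of $x$ are real-valued, the Fourier transform is unitary, and
\[
\Norm{f}_{H^s}=\Norm{\jb{k}^s\hat f}_{L^2},\qquad \Norm{f}_A\eqdef\Norm{\hat f}_{L^1}\geq\Norm{f}_{L^\infty}.
\]
Applying the Cauchy-Schwarz inequality on $\{|k|\leq T\}$ and on $\{|k|>T\}$, and optimizing in $T$, gives
\begin{equation}\label{wiener}
\Norm{f}_A\leq C_s\Norm{f}_{L^2}^{1-\frac1{2s}}\Norm{|k|^s\hat f}_{L^2}^{\frac1{2s}}\qquad(s>1/2).
\end{equation}
Set $\sigma\eqdef1-\theta\in(0,1]$. By item 4 of Definition~\ref{D.admissible}, we have $|k\F_i(k)|\lesssim\jb k^\sigma$ and, for some $c_0>0$,
\begin{equation}\label{omega}
\omega(k)\eqdef\tfrac13k^2\big(\gamma\F_1(k)^2+\delta^{-1}\F_2(k)^2\big)\geq c_0\min(1,k^2)\jb k^{2\sigma}.
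\end{equation}
For $p\geq2$, let $\Gamma_p$ be the hyperplane $\{k_1+\dots+k_p=0\}$ of $\RR^p$. We equip it with the measure $\dd k_1\cdots\dd k_{p-1}$, which is invariant under permutations of the $p$ variables, and we put $k_*\eqdef\max_j|k_j|$.

\begin{Lemma}[Multilinear estimate]\label{L.multilinear}
Let $W\geq0$ be even, non-decreasing on $[0,\infty)$, and such that $W(tk)\leq t^\rho W(k)$ for $t\geq1$. Then
\[
\int_{\Gamma_p}W(k_*)^2\prod_{j=1}^p|\hat\zeta(k_j)|\leq p^{\rho+2}\Norm{\zeta}_A^{p-2}\Norm{W\hat\zeta}_{L^2}^2 .
\]
\end{Lemma}
\begin{proof}
If $|k_i|=k_*$, then $|k_j|\geq k_*/p$ for some $j\neq i$, because the variables sum to zero. Hence $W(k_*)^2\leq p^\rho\sum_{i\neq j}W(k_i)W(k_j)$. In the term of indices $(i,j)$, freeze the other $p-2$ variables, apply the Cauchy-Schwarz inequality in $k_i$, and then integrate over the frozen variables.
\end{proof}

\begin{Lemma}[Expansion of the energy]\label{L.expansion}
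There is $C_0\geq\max(1,\delta)$ such that, on the open set $U\eqdef\{\zeta\in H^\nu:\Norm\zeta_A<1/(2C_0)\}$, the functional $\E$ is smooth and equal to $\sum_{p\geq2}\E_p$, where
\begin{equation}\label{symbols}
\E_p(\zeta)=\int_{\Gamma_p}a_p\prod_{j=1}^p\hat\zeta(k_j),\qquad |a_p(k_1,\dots,k_p)|\leq C_0^p\jb{k_*}^{2\sigma}.
\end{equation}
Moreover,
\begin{equation}\label{Ep}
\E_2(\zeta)=\M(\zeta)+\int_\RR\omega|\hat\zeta|^2\,\dd k,\qquad
|\E_p(\zeta)|\leq p^3C_0^p\Norm\zeta_A^{p-2}\Norm\zeta_{H^\sigma}^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Since $\jb{k_1+\dots+k_b}^\nu\leq b^\nu\sum_j\jb{k_j}^\nu$, Young's inequality and~\eqref{wiener} show that $H^\nu$ is a Banach algebra and that $\Norm{\zeta^b}_{H^\nu}\leq b^{\nu+1}\Norm\zeta_A^{b-1}\Norm\zeta_{H^\nu}$. Write $h_i=d_i(1-\beta_i\zeta)$ with $(\beta_1,\beta_2)=(1,-\delta)$. For $\zeta\in U$, the geometric series for $h_i^{-1}$ converges absolutely in the algebra $\RR\oplus H^\nu$. Inversion is smooth in a Banach algebra and $L_i:H^\nu\to L^2$ is bounded, so $\E$ is smooth on $U$. Inserting the series in~\eqref{def-E} gives $\E=\sum_{p\geq2}\E_p$, with
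\[
\E_p(\zeta)=\sum_{i=1}^2\gamma_i\beta_i^{p-2}\int_\RR\frac{\zeta^p}{d_i}+\frac{d_i}3\sum_{\substack{b_0+b_1+b_2=p\\ 0\le b_0\leq3,\ b_1,b_2\geq1}}(-1)^{b_0}\binom3{b_0}\zeta^{b_0}L_i(\zeta^{b_1})L_i(\zeta^{b_2})\,\dd x .
\]
For $p=2$ this is the formula in~\eqref{Ep}. By Plancherel's theorem, $\E_p$ has the form~\eqref{symbols}. Indeed, the inner sum has at most $4p$ terms, and each $L_i$ contributes its symbol evaluated at a sum of at most $p$ of the $k_j$, which is $\lesssim p\jb{k_*}^\sigma$. The bound in~\eqref{Ep} follows from Lemma~\ref{L.multilinear} with $W=\jb k^\sigma$ and $\rho=1$.
\end{proof}

We come to the main estimate. For $r\geq0$ and $N\geq1$, consider the Riesz means
\[
S_N\eqdef1-\chi_N(D)^2,\qquad \chi_N(k)\eqdef\min(1,|k|/N)^r ,
\]
with $\chi_N\equiv1$ if $r=0$. The symbol of $S_N$ takes values in $[0,1]$ and vanishes outside $[-N,N]$. In particular, $S_N$ increases neither the $H^s$ norms nor the norm $\Norm\cdot_A$.

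\begin{Lemma}[Damping inequality]\label{L.damping}
For each $r\geq0$ there are $\epsilon_r,C_r>0$ with the following property. Let $\J=\E-\lambda\M$ with $\lambda\leq1$, and let $\zeta\in U$ satisfy $\epsilon\eqdef\Norm\zeta_A\leq\epsilon_r$. Then, for all $N\geq1$,
\[
\J(S_N\zeta)+\frac12\int_\RR\omega\chi_N^2|\hat\zeta|^2\,\dd k\leq\J(\zeta)+C_r\,\epsilon^{r+1}N^{-2r}\Norm\zeta_{L^2}^2 .
\]
\end{Lemma}
\begin{proof}
The quadratic form $\E_2-\lambda\M$ has symbol $\omega+(1-\lambda)(\gamma+\delta)\geq\omega$, and $(1-\chi_N^2)^2\leq1-\chi_N^2$. So $S_N$ lowers this form by at least $\int\omega\chi_N^2|\hat\zeta|^2$. For $p\geq3$, the difference $\E_p(\zeta)-\E_p(S_N\zeta)$ is the integral in~\eqref{symbols} with an extra factor
\[
0\leq1-\prod_{j=1}^p\big(1-\chi_N(k_j)^2\big)\leq\sum_{j=1}^p\chi_N(k_j)^2\leq p\,\chi_N(k_*)^2 .
\]
Setting $W=\jb k^\sigma\chi_N$, we therefore have, for every $\zeta\in U$,
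\begin{equation}\label{damping-raw}
\J(S_N\zeta)+\int_\RR\omega\chi_N^2|\hat\zeta|^2\,\dd k\leq\J(\zeta)+\sum_{p\geq3}p\,C_0^p\int_{\Gamma_p}W(k_*)^2\prod_{j=1}^p|\hat\zeta(k_j)| .
\end{equation}
Apply Lemma~\ref{L.multilinear} with $\rho=r+1$. Since $C_0\epsilon<1/2$, the series is at most
\[
\int_\RR B_r\,\epsilon\,\jb k^{2\sigma}\chi_N^2|\hat\zeta|^2\,\dd k,\qquad B_r\eqdef C_0^3\sum_{p\geq3}p^{r+4}2^{3-p}.
\]
Let $\epsilon_r=c_0/(2B_r)$ and $\kappa=(\epsilon/\epsilon_r)^{1/2}\leq1$. Where $|k|\geq\kappa$, we have $B_r\epsilon\jb k^{2\sigma}\leq\omega/2$ by~\eqref{omega}, so this part of the integral is absorbed by the left-hand side of~\eqref{damping-raw}. Where $|k|<\kappa$, the integrand is at most $2B_r\epsilon\,(\kappa/N)^{2r}|\hat\zeta|^2$.
\end{proof}

Thanks to this inequality, we shall need a Brezis-Lieb type decomposition for band-limited functions only.

\begin{Lemma}[Splitting]\label{L.splitting}
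Let $u$, $v_n$ and $u+v_n$ belong to $U$ and have Fourier transforms supported in a fixed interval $[-N,N]$. If $v_n\rightharpoonup0$ in $L^2$, then $\E(u+v_n)-\E(u)-\E(v_n)\to0$.
\end{Lemma}
\begin{proof}
By~\eqref{Ep} the three expansions converge uniformly in $n$, so it suffices to treat each $\E_p$. The difference $\E_p(u+v_n)-\E_p(u)-\E_p(v_n)$ is a finite sum of integrals $\int_{\Gamma_p}a_p\prod_j\hat f_j(k_j)$, where $f_j\in\{u,v_n\}$ and both choices occur. After relabeling, $f_1=v_n$ and $f_p=u$. Such an integral is the pairing, in $L^2([-N,N]^{p-1})$, of the fixed function $a_p\,\hat u(-k_1-\dots-k_{p-1})$ with $\hat f_1\otimes\dots\otimes\hat f_{p-1}$. The latter sequence is bounded, and its pairing with any fixed tensor product tends to zero because $\hat f_1\rightharpoonup0$. Tensor products span a dense subspace, so the sequence tends weakly to zero.
\end{proof}

\section{The relaxed problem}\label{S.relaxed}

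From now on $q\in(0,q_0)$, where $q_0\leq1$ will be decreased finitely many times. Consider
\[
K\eqdef\big\{\zeta\in H^\nu(\RR)\ :\ \Norm\zeta_{H^\nu}\leq R,\ \M(\zeta)\leq q\big\}\supset V_{q,R}.
\]
This set is weakly compact in $H^\nu$, and is mapped into itself by translations and by $S_N$. By~\eqref{wiener}, $\sup_K\Norm\zeta_A\to0$ as $q\to0$. We may thus assume that $K\subset U$ and that $\Norm\zeta_A\leq\epsilon_\nu$ on $K$. Define
\[
\lambda\eqdef\inf_{\zeta\in K\setminus\{0\}}\frac{\E(\zeta)}{\M(\zeta)}\geq0,\qquad
\J\eqdef\E-\lambda\M,\qquad\text{so that}\quad \J\geq0\ \text{ on }K.
\]

\subsection{Minimizers of the quotient}

\begin{Lemma}\label{L.test}
There is $m>0$ such that $\lambda\leq1-mq^{2/3}$ for all $q\in(0,q_0)$.
\end{Lemma}
\begin{proof}
Since $\Norm{L_if}_{L^2}\leq\Norm{f'}_{L^2}$, we see from~\eqref{def-E} that
\[
\E(\zeta)\leq\M(\zeta)+\int_\RR(\gamma-\delta^2)\zeta^3+C(\zeta')^2+C\zeta^4\,\dd x\qquad(\zeta\in U\cap H^1).
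\]
As $\gamma\neq\delta^2$, there is $\psi\in\mathcal C_c^\infty(\RR)$ with $\M(\psi)=1$ and $(\gamma-\delta^2)\int\psi^3<0$. Replacing $\psi$ by $t^{1/2}\psi(t\,\cdot)$ preserves the mass, and multiplies $\int\psi^3$ by $t^{1/2}$ and $\int(\psi')^2$ by $t^2$. We may therefore assume that
\[
-2m\eqdef\int_\RR(\gamma-\delta^2)\psi^3+C(\psi')^2\,\dd x<0 .
\]
The function $\zeta=q^{2/3}\psi(q^{1/3}\cdot)$ has mass $q$ and $\Norm\zeta_{H^\nu}^2\lesssim q$, so it lies in $K$ for small $q$. It satisfies $\E(\zeta)\leq q-2mq^{5/3}+\O(q^{7/3})$.
\end{proof}

In particular $\lambda<1$. In the rest of this section we take $r=\nu$, and Lemma~\ref{L.damping} gives
\begin{equation}\label{key}
\J(S_N\zeta)+\frac12\int_\RR\omega\chi_N^2|\hat\zeta|^2\,\dd k\leq\J(\zeta)+CN^{-2\nu}\M(\zeta)\qquad(\zeta\in K,\ N\geq1).
\end{equation}
Both terms on the left are non-negative, because $S_N\zeta\in K$.

\begin{Lemma}\label{L.minimizers}
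There is $M>0$, independent of $q$, such that any $\zeta\in K\setminus\{0\}$ with $\J(\zeta)=0$ satisfies
\[
\Norm\zeta_{H^\nu}^2\leq Mq,\qquad 0<\langle\dd\E(\zeta),\zeta\rangle<2\lambda\M(\zeta),\qquad \zeta\in V_{q,R}.
\]
\end{Lemma}
\begin{proof}
Drop the first term of~\eqref{key}, multiply by $N^{2\nu}$ and let $N\to\infty$. By monotone convergence, $\int\omega|k|^{2\nu}|\hat\zeta|^2\lesssim\M(\zeta)$. Since $\omega\geq c_0$ for $|k|\geq1$, it follows that
\[
\Norm\zeta_{H^\nu}^2\leq M\,\M(\zeta)\leq Mq<R^2
\]
if $q_0$ is small. Thus $\Norm\zeta_A\lesssim q^{1/2}$ and $\Norm\zeta_{H^\sigma}^2\lesssim\M(\zeta)$.

Differentiating the power series $t\mapsto\E(t\zeta)$ at $t=1$ gives $\langle\dd\E(\zeta),\zeta\rangle=\sum_pp\,\E_p(\zeta)$. By~\eqref{Ep}, this is at least $(2-Cq^{1/2})\M(\zeta)>0$. On the other hand, $\E(\zeta)=\lambda\M(\zeta)$ and $\E_2\geq\M$, so
\begin{equation}\label{euler}
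\langle\dd\E(\zeta),\zeta\rangle=3\E(\zeta)-\E_2(\zeta)+\sum_{p\geq4}(p-3)\E_p(\zeta)\leq(3\lambda-1+Cq)\M(\zeta).
\end{equation}
For small $q_0$ we have $Cq<mq^{2/3}\leq1-\lambda$, and the right-hand side is less than $2\lambda\M(\zeta)$.

In other words, $t\mapsto\J(t\zeta)$ vanishes at $t=1$ with negative derivative. For $t$ slightly larger than $1$ we thus have $\J(t\zeta)<0$, hence $t\zeta\notin K$. As $\Norm\zeta_{H^\nu}<R$, this forces $\M(\zeta)=q$.
\end{proof}

\subsection{Compactness; proof of Theorem~\ref{T.main}}

\begin{Proposition}\label{P.compactness}
Let $\zeta_n\in K\setminus\{0\}$ satisfy $\E(\zeta_n)/\M(\zeta_n)\to\lambda$. After translations and extraction of a subsequence, $\zeta_n$ converges, weakly in $H^\nu$ and strongly in $H^\sigma$, to some $\zeta\in V_{q,R}$ with $\J(\zeta)=0$.
\end{Proposition}
\begin{proof}
Note that $\J(\zeta_n)\to0$, since $\M(\zeta_n)\leq q$.

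\emph{A nonzero weak limit.} Discarding the terms containing $L_i$ in~\eqref{def-E} gives
\[
\E(\zeta_n)/\M(\zeta_n)\geq\big(1+C_0\Norm{\zeta_n}_{L^\infty}\big)^{-1}.
\]
Since $\lambda<1$, we deduce that $\liminf\Norm{\zeta_n}_{L^\infty}>0$. Translate $\zeta_n$ so that $|\zeta_n(0)|=\Norm{\zeta_n}_{L^\infty}$, and extract a subsequence with a weak limit $\zeta\in K$. Evaluation at $0$ is a bounded linear form on $H^\nu$, so $\zeta\neq0$.

\emph{The limit is a minimizer.} Fix $N$ so large that $u\eqdef S_N\zeta\neq0$, and let $v_n\eqdef S_N\zeta_n-u$. Then $v_n\rightharpoonup0$, so that
\[
\Norm{v_n}^2=\Norm{S_N\zeta_n}^2-\Norm u^2+o(1)
\]
for the norms of both $L^2$ and $H^\nu$. As $S_N\zeta_n\in K$ and $u\neq0$, we have $v_n\in K$ for large $n$, and therefore $\J(v_n)\geq0$. By Lemma~\ref{L.splitting} and~\eqref{key},
\[
\J(u)\leq\J(u)+\J(v_n)=\J(S_N\zeta_n)+o(1)\leq CqN^{-2\nu}+o(1)\qquad(n\to\infty).
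\]
Thus $0\leq\J(S_N\zeta)\leq CqN^{-2\nu}$. Since $S_N\zeta\to\zeta$ in $H^\nu$ as $N\to\infty$, we obtain $\J(\zeta)=0$. Lemma~\ref{L.minimizers} now gives $\zeta\in V_{q,R}$.

\emph{Strong convergence.} We have $\M(\zeta_n)\leq q=\M(\zeta)$, so the weak convergence is strong in $L^2$. Moreover, $\chi_N=1$ for $|k|\geq N$, so~\eqref{omega} and~\eqref{key} give
\[
\limsup_{n\to\infty}\int_{|k|\geq N}\jb k^{2\sigma}|\hat\zeta_n|^2\,\dd k\lesssim N^{-2\nu}\qquad(N\geq1).
\]
Together, these two facts imply that $\zeta_n\to\zeta$ in $H^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
On $V_{q,R}$ we have $\E=\lambda q+\J\geq\lambda q$, and by Proposition~\ref{P.compactness} equality holds at some point. Hence $\inf_{V_{q,R}}\E=\lambda q$, and $D_{q,R}=\{\zeta\in V_{q,R}:\J(\zeta)=0\}$ is not empty.

It follows that Proposition~\ref{P.compactness} applies to every minimizing sequence for $\E$ in $V_{q,R}$. This proves the second item: recall that $\sigma=1-\theta$, and interpolate between $L^2$ and $H^\nu$ to obtain convergence in $H^s$ for $s<\nu$.

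Finally, let $\zeta\in D_{q,R}$. The set $V_{q,R}$ is open in the smooth hypersurface $\{\M=q\}$ of $H^\nu$, so~\eqref{sol-alpha} holds for some $\alpha\in\RR$. Pairing it with $\zeta$ gives $-2\alpha q=\langle\dd\E(\zeta),\zeta\rangle$. By Lemmata~\ref{L.test} and~\ref{L.minimizers},
\[
0<-\alpha<\lambda\leq1-mq^{2/3}\qquad\text{and}\qquad\Norm\zeta_{H^\nu}^2\leq Mq .
\]
The first and third items follow, with $c^2=(-\alpha)^{-1}$.
\end{proof}

\section{Long-wave asymptotics}\label{S.asymptotics}

We now deduce Theorem~\ref{T.asymptotic} by using the damping inequality with other values of $r$. For $\zeta\in D_{q,R}$ we write $\epsilon=\Norm\zeta_A$ and
\begin{equation}\label{scaling}
\zeta(x)=q^{2/3}\xi(q^{1/3}x),\qquad\text{so that}\quad\M(\xi)=1.
\end{equation}
Recall that $\J(\zeta)=0\leq\J(S_N\zeta)$, whatever the value of $r$.

\subsection{Refined estimates}

\begin{Lemma}\label{L.scaling}
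If $q_0$ is small, then $\epsilon\lesssim q^{2/3}$ and $\Norm\xi_{H^2}\lesssim1$ for all $\zeta\in D_{q,R}$.
\end{Lemma}
\begin{proof}
Multiplying the inequality of Lemma~\ref{L.damping} by $N^{2r}$ and letting $N\to\infty$, we obtain $\int\omega|k|^{2r}|\hat\zeta|^2\lesssim\epsilon^{r+1}q$ for $r=0,1,2$. By~\eqref{omega}, $k^2\lesssim(1+k^2)\,\omega$. Hence $\Norm{\zeta'}_{L^2}^2\lesssim\epsilon q$ and $\Norm{\zeta''}_{L^2}^2\lesssim\epsilon^2q$. Now~\eqref{wiener} with $s=1$ gives $\epsilon^2\lesssim\epsilon^{1/2}q$, that is, $\epsilon\lesssim q^{2/3}$. The bounds on $\zeta'$ and $\zeta''$ then show that $\xi'$ and $\xi''$ are bounded in $L^2$.
\end{proof}

The same argument gives $\zeta\in H^r$ when $q$ is below a threshold depending on $r$. The next lemma removes this dependence.

\begin{Lemma}\label{L.regularity}
If $q_0$ is small, then $D_{q,R}\subset H^r(\RR)$ for every $r\geq2$.
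\end{Lemma}
\begin{proof}
Fix $\zeta\in D_{q,R}$ and $r\geq2$, and now let $W=\jb k^\sigma\min(|k|,N)^r$. Multiplying~\eqref{damping-raw} by $N^{2r}$ and using~\eqref{omega}, we find
\begin{equation}\label{reg}
c_0\Norm{W\hat\zeta}_{L^2}^2\leq2c_0\Norm\zeta_{L^2}^2+\sum_{p\geq3}p\,C_0^p\int_{\Gamma_p}W(k_*)^2\prod_{j=1}^p|\hat\zeta(k_j)| .
\end{equation}
Let $T\geq1$. Where $k_*\leq T$ we have $W(k_*)\leq T^r\jb{k_*}^\sigma$, so by Lemma~\ref{L.multilinear} these regions contribute an amount bounded independently of $N$. Where $k_*>T$, let $k_*=|k_i|\geq|k_j|\geq|k_l|$ be the three largest moduli. There are two cases.
\begin{itemize}
\item If $|k_j|\geq(1-1/r)k_*$, then $W(k_*)\leq(1-1/r)^{-r-1}W(k_j)\leq8W(k_j)$.
\item Otherwise $|k_l|>T/(pr)$, because the variables sum to zero. We still have $W(k_*)\leq p^{r+1}W(k_j)$.
\end{itemize}
Applying the Cauchy-Schwarz inequality as in Lemma~\ref{L.multilinear}, we see that the regions $k_*>T$ contribute at most
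\[
\bigg(\sum_{p\geq3}8p^3C_0^p\epsilon^{p-2}+\sum_{p\geq3}p^{r+5}C_0^p\epsilon^{p-3}\int_{|k|>T/(pr)}|\hat\zeta|\,\dd k\bigg)\Norm{W\hat\zeta}_{L^2}^2 .
\]
The first sum is less than $c_0/4$ if $q_0$ is small, independently of $r$. The second tends to zero as $T\to\infty$, by dominated convergence, and we fix $T$ so that it is less than $c_0/4$. Since $\Norm{W\hat\zeta}_{L^2}$ is finite, \eqref{reg} bounds it independently of $N$. Letting $N\to\infty$ gives $\zeta\in H^{r+\sigma}$.
\end{proof}

\subsection{Convergence; proof of Theorem~\ref{T.asymptotic}}

Set $\mu=(\gamma+\delta^{-1})/3$ and
\[
\E_\KdV(\xi)\eqdef\int_\RR(\gamma-\delta^2)\xi^3+\mu(\xi')^2\,\dd x,\qquad
\dist(\xi)\eqdef\inf_{x_0\in\RR}\Norm{\xi-\xi_\KdV(\cdot-x_0)}_{H^1}.
\]
By direct computation, $\M(\xi_\KdV)=1$ and $\dd\E_\KdV(\xi_\KdV)+2\alpha_0(\gamma+\delta)\xi_\KdV=0$. As in~\cite{DNW}, we use two classical facts about $\E_\KdV$ on the sphere $\{\xi\in H^1:\M(\xi)=1\}$. First, it is minimized by $\xi_\KdV$, and $\dist(\xi_n)\to0$ along any minimizing sequence~\cite{Albert}. Second, by~\cite[Lemma~5.2]{BSS}, if $\dist(\xi)$ is small enough then
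\begin{equation}\label{KdV-coercive}
\dist(\xi)^2\lesssim\E_\KdV(\xi)-\E_\KdV(\xi_\KdV).
\end{equation}
Consequently~\eqref{KdV-coercive} holds on the sphere whenever its right-hand side is small enough.

Let $\zeta$ and $\xi$ be any functions related by~\eqref{scaling}, with $\Norm\xi_{H^2}\lesssim1$ and $q$ small. Items 1 and 2 of Definition~\ref{D.admissible} give $|\omega(k)-\mu k^2|\lesssim k^4$. Furthermore, $|h_i^3-d_i^3|\lesssim\Norm\zeta_{L^\infty}$ and $\Norm{L_i(\zeta/h_i-\zeta/d_i)}_{L^2}\lesssim\Norm\zeta_{L^\infty}\Norm{\zeta'}_{L^2}$, so that~\eqref{def-E} yields
\[
\Big|\E(\zeta)-\E_2(\zeta)-(\gamma-\delta^2)\int_\RR\zeta^3\,\dd x\Big|\lesssim\Norm\zeta_{L^\infty}^2\Norm\zeta_{L^2}^2+\Norm\zeta_{L^\infty}\Norm{\zeta'}_{L^2}^2\lesssim q^{7/3}.
\]
Therefore
\begin{equation}\label{KdV-expansion}
\E_2(\zeta)=q+q^{5/3}\mu\Norm{\xi'}_{L^2}^2+\O(q^{7/3}),\qquad
\E(\zeta)=q+q^{5/3}\E_\KdV(\xi)+\O(q^{7/3}).
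\end{equation}
This applies to $\zeta\in D_{q,R}$, by Lemma~\ref{L.scaling}, and to the competitor $q^{2/3}\xi_\KdV(q^{1/3}\cdot)$, which lies in $V_{q,R}$ for small $q$. Comparing their energies gives $\E_\KdV(\xi)-\E_\KdV(\xi_\KdV)\lesssim q^{2/3}$. By~\eqref{KdV-coercive}, $\dist(\xi)\lesssim q^{1/3}$.

It remains to expand $\alpha$. Since $\epsilon\lesssim q^{2/3}$, the sum over $p\geq4$ in~\eqref{euler} is $\O(q^{7/3})$ by~\eqref{Ep}. Using~\eqref{KdV-expansion} we get
\[
-2\alpha q=\langle\dd\E(\zeta),\zeta\rangle=2q+q^{5/3}\big(3\E_\KdV(\xi)-\mu\Norm{\xi'}_{L^2}^2\big)+\O(q^{7/3}).
\]
The bracket equals $\langle\dd\E_\KdV(\xi),\xi\rangle$. This expression is translation invariant, Lipschitz on bounded subsets of $H^1$, and equal to $-2\alpha_0$ at $\xi_\KdV$. It is thus $-2\alpha_0+\O(q^{1/3})$, whence $\alpha+1=\alpha_0q^{2/3}+\O(q)$. Together with Lemma~\ref{L.regularity}, this proves Theorem~\ref{T.asymptotic}.\qed

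\end{document}
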